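\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OP}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathbb L}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
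\newcommand{\ww}{\mathsf w}
\newcommand{\err}{\mathfrak e}
\newcommand{\pole}{\mathrm{pole}}
\newcommand{\bx}{\mathrm{box}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[The BKT threshold of the easy-plane Heisenberg model]{The BKT threshold of the $2d$ easy-plane Heisenberg model is logarithmic in the anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Renormalization group computations going back to 1976 predict that the $\Sp^2$-valued model on $\Z^2$ with interaction
\[
\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y+\lambda\,\sigma_i^z\sigma_j^z
\]
enters a BKT phase at an inverse temperature of order $\log\frac1{1-\lambda}$ as $\lambda\nearrow1$. Garban and de Montgolfier proved that this phase exists for every $|\lambda|<1$, with a threshold polynomial in $\frac1{1-|\lambda|}$.

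We prove power-law decay, with an exponent as small as we wish, for all $\beta\ge C\log\frac2{1-|\lambda|}$. The same holds for $\Sp^3$. The proof has two parts.
\begin{enumerate}
\item The infrared bound is carried over from the torus to a box whose boundary spins point to the north pole, and is then used to align the planar angles in that box.
\item A finite-size criterion shows that alignment at one scale implies a BKT phase, for $XY$ models in dependent random environments.
\end{enumerate}
Finally, we deduce from a recent mixing estimate for the isotropic model that correlations decay exponentially for $\beta\le\frac1{8\pi}\log\frac1{1-|\lambda|}$ when $|\lambda|$ is close to $1$. The two bounds agree up to a constant factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context.}

Write a spin of $\Sp^{N-1}$ as $\sigma=(w,z)\in\mathbb C\times\R^{N-2}$, with $w=re^{i\theta}$. The easy-plane model couples neighbouring spins through $w_i\cdot w_j+\lambda\,z_i\cdot z_j$ with $|\lambda|<1$. We set
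\[
\eps:=1-|\lambda| .
\]
At $\lambda=1$ this is the spin-$O(N)$ model. For $N\ge3$, proofs that it has exponential decay at all temperatures were posted recently \cite{OAIdecay,DHY}.

For $|\lambda|<1$ only an $O(2)$ symmetry of the planar part is left, and one expects a Berezinskii--Kosterlitz--Thouless (BKT) phase at low temperature, as in the $XY$ model \cite{FS}. This was conjectured by Bricmont, Lebowitz and Pfister, proved for small $\lambda$ by Dunlop, and proved for all $|\lambda|<1$ by Garban and de Montgolfier \cite[Theorem 1.2]{GM}, to whom we refer for the history.

The next question is where this phase begins. The anisotropy is felt at distances of order $\eps^{-1/2}$, while the isotropic model should disorder at distances of order $e^{2\pi\beta/(N-2)}$. Comparing these lengths gives the prediction \cite{Kho,HT}
\begin{equation}\label{e.pred}
\beta_{\mathrm{BKT}}(\lambda)\sim\frac{N-2}{4\pi}\log\frac1\eps\qquad(\eps\to0).
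\end{equation}
The rigorous bounds known to us are the following.
\begin{itemize}
\item Power-law decay holds for $\beta\ge C\eps^{-6}\log^4(1/\eps)$ \cite[Section 5.4]{GM}. When $N=4$ it holds for $\beta\ge C/\eps$ \cite[Section 7]{GM}.
\item Pei \cite{Pei} proves exponential decay for $\beta\le c\sqrt{\log(1/\eps)}$ when $N=3$, and for $\beta\le(\frac1{2\pi}-o(1))\log(1/\eps)$ when $N\ge4$. These results rest on estimates from \cite{OAIdecay} and \cite{OAI4} respectively.
\item For spins restricted to a hemisphere, exponential decay holds for $\beta\le c\log(1/\eps)$ \cite[Theorem 1.7]{GM}.
\end{itemize}
On the BKT side, the gap to \eqref{e.pred} is thus exponential. We reduce it to a constant factor.

\subsection{Main results.}

Throughout the paper, $N\in\{3,4\}$.

\begin{definition}
For a finite $D\subset\Z^2$, the $\lambda$-model is the probability measure on $(\Sp^{N-1})^D$ proportional to
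\[
\exp\Big(\beta\sum_{i\sim j}\big(w_i\cdot w_j+\lambda\,z_i\cdot z_j\big)\Big)\prod_{i\in D}d\sigma_i .
\]
A boundary condition is \emph{aligned} if it is free, or if it fixes spins outside $D$ whose planar parts are nonnegative multiples of a single vector. It is \emph{polar} if all spins outside $D$ equal $e_N=(0,\dots,0,1)$.
\end{definition}

Constant (Dirichlet) boundary conditions are aligned.

\begin{theorem}\label{th.main}
For every $\alpha>0$ there is $C(\alpha)<\infty$ with the following property. Let $\lambda\in(-1,1)$ and
\[
\beta\ \ge\ C(\alpha)\,\log\frac2{1-|\lambda|}.
\]
Then there is $c=c(\alpha,\beta,\lambda)>0$ such that every infinite volume limit of the $\lambda$-model with aligned boundary conditions satisfies
\[
\langle w_a\cdot w_b\rangle\ \ge\ \frac{c}{|a-b|^{\alpha}}\qquad\text{for all }a\ne b\in\Z^2 .
\]
\end{theorem}

Besides the threshold, this improves on \cite[Theorem 1.2]{GM} in that the exponent can be prescribed. The proof uses only Gaussian domination and classical correlation inequalities.

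The opposite bound needs information on the isotropic model. We use the following special case of item (i) of the proposition ``Preliminary mixing and rectangular doubling'' in \cite[Section 2]{OAI3}.

\medskip
\noindent\textbf{(M)} \emph{There are $b_0,C,c,p,\eta>0$ such that the following holds for $b\ge b_0$, with $X(b)=Ce^{(4\pi-\eta)b}$. On every finite subgraph of $\Z^2$ with free boundary conditions and edge strengths in $[0,b]$, the isotropic $\Sp^2$ model satisfies}
\[
|\langle\sigma_u^1\sigma_v^1\rangle|\le C\,(b+|u-v|)^p\,e^{-c|u-v|/X(b)} .
\]

\noindent The manuscript \cite{OAI3} has not been refereed, so we display (M) as a hypothesis. Theorem \ref{th.main} does not depend on it.

\begin{theorem}\label{th.massive}
Assume \textup{(M)}. If $\eps=1-|\lambda|$ is small enough and $\beta\le\frac1{8\pi}\log\frac1\eps$, then $\langle w_a\cdot w_b\rangle$ decays exponentially in $|a-b|$, uniformly in $D$, under free boundary conditions.
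\end{theorem}

For $N=3$ this replaces the $\sqrt{\log(1/\eps)}$ of \cite{Pei} by $\log(1/\eps)$. For $N=4$ the constant in \cite{Pei} is better than ours.

Monotonicity in $\beta$ is not known, so we define two thresholds for free boundary conditions. Let $\beta_-(\lambda)$ be the infimum of the $\beta$ at which exponential decay fails. Let $\beta_+(\lambda)$ be the supremum of the $\beta$ at which a power-law lower bound fails.

\begin{corollary}
Assume \textup{(M)}. For $|\lambda|$ close enough to $1$,
\[
\frac1{8\pi}\log\frac1{1-|\lambda|}\ \le\ \beta_-(\lambda)\ \le\ \beta_+(\lambda)\ \le\ C\log\frac1{1-|\lambda|}.
\]
\end{corollary}

\begin{remark}
The corollary gives the order of magnitude in \eqref{e.pred}, but we do not obtain the constant $\frac{N-2}{4\pi}$. Our proof also does not cover $N\ge5$, where Lemma \ref{l.mono} is unavailable, or the hemisphere model, which lacks the rotations used in Lemma \ref{l.rot}.
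\end{remark}

\subsection{A finite-size criterion for the BKT phase.}

Given the radii $(r_i)$, the angles form an $XY$ model with couplings $J_{ij}=\beta r_ir_j$. The second half of our proof is a statement about general $XY$ models.

Fix an integer $\ell\ge1$. A \emph{coarse edge} is a pair $e=(u,v)$ with $u\in\ell\Z^2$ and $v-u\in\{(\ell,0),(0,\ell)\}$. Let $\Lambda_e=\{x:|x-u|\le5\ell\}$. Write $\langle\cdot\rangle_{A,J}$ for the $XY$ model on $A$ with couplings $J$ and free boundary conditions. Call $e$ \emph{$\delta$-bad} if
\[
\langle\cos2(\theta_u-\theta_v)\rangle_{\Lambda_e,J}<1-\delta .
\]

\begin{theorem}\label{th.crit}
For every $\alpha>0$ there is $\delta>0$ with the following property. Let $\ell\ge1$ and $a\ne b\in\ell\Z^2$. Let $D$ be a box centred at $a$, large enough in terms of $\ell$ and $|a-b|$, with random positive couplings $J$. Suppose that
\begin{equation}\label{e.hyp}
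\Pp(e_1,\dots,e_n\text{ are all $\delta$-bad})\le\delta^n
\end{equation}
whenever the squares $\Lambda_{e_i}$ lie in $D$ and are at mutual distance at least $2$. Then
\[
\E\,\langle\cos2(\theta_a-\theta_b)\rangle_{D,J}\ \ge\ \tfrac12\big(2+|a-b|/\ell\big)^{-\alpha}.
\]
\end{theorem}

The closest earlier results are those of Dario and Garban \cite{DG} and of Dario, van Engelenburg and Garban \cite{DEG}, on $XY$ and Villain models on percolation clusters. The result of \cite{DG} is the one used in \cite{GM}, and there the loss caused by coarse-graining grows with $\ell$. In Theorem \ref{th.crit}, $\delta$ does not depend on $\ell$, and nothing is assumed about the couplings inside the squares.

\subsection{Strategy of proof.}

As in \cite{GM}, we condition on the radii. The proof in \cite{GM} then shows that spins close to the poles are too few to form a barrier. When $\beta$ is only of order $\log(1/\eps)$ one expects such spins to have positive density, so we do not try to locate them. We estimate angle correlations directly.

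The radii satisfy an FKG inequality, and the polar boundary condition makes them smallest. It also leaves the angles free. So \eqref{e.hyp} follows from a correlation bound in a single polar box, of side $R\asymp\eps^{-1/2}$. (Pinning spins to a pole is also used in \cite{OAIdecay,Pei}, on the massive side.)

A polar box is not reflection positive. However, it is a Dirichlet box for the \emph{isotropic} model, and on the torus all spins are close to the pole with probability $e^{-o(\beta)}$ as soon as $\beta\gg\log R$. Together with FKG, this transfers Gaussian domination from the torus to the box at a cost $e^{o(\beta)}$. Rotating the spins to the equator then costs only $e^{O(\beta)}$. The outcome is that, with overwhelming probability, a coarse Dirichlet energy of $e^{2i\theta}$ is bounded by an absolute constant.

A bounded energy does not yet say that the angles are aligned. We close this gap with Ginibre's duplicated variables: in a ferromagnetic $XY$ model, an approximately linear statistic which is bounded must be small.

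For Theorem \ref{th.crit}, the difficulty is that the squares $\Lambda_e$ overlap, so the model cannot be cut into pieces. We pass to the dual model of integer flows. There, the hypothesis lets us move a source across $e$ at almost no cost. Applying these moves one after the other reveals a Gaussian integer flow on the coarse lattice, frozen on a sparse random set of edges. We treat this last model by a short multiscale argument in the spirit of Fr\"ohlich and Spencer \cite{FS}.

\subsection{Structure of the article.}

Section \ref{s.energy} proves the energy bound in a polar box, and Section \ref{s.rigid} turns it into alignment. Section \ref{s.holes} studies Gaussian flows with holes. Section \ref{s.crit} proves Theorem \ref{th.crit}, and Section \ref{s.main} proves Theorem \ref{th.main}. Section \ref{s.massive} proves Theorem \ref{th.massive}. The correlation inequalities are collected in Appendix \ref{a.corr}.

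\medskip
\noindent\textbf{Notations.} Distances in the plane are in the sup norm, while norms of spins and flows are Euclidean. Constants $C,c$ are absolute unless stated otherwise, and may change from line to line. We write $\avg$ for a uniform average, and $E(A)$ for the set of edges with both ends in $A$.

\section{The energy in a polar box is bounded}\label{s.energy}

Let $m,s\ge2$ be integers, and put
\[
R=ms,\qquad Q=[0,R)^2,\qquad \Lambda=[-R,2R)^2,\qquad \T=(\Z/8R\Z)^2 .
\]
We view $Q\subset\Lambda$ as subsets of both $\Z^2$ and $\T$. Split $Q$ into $m^2$ \emph{blocks} of side $s$. For a pair $e=(B,B')$ of adjacent blocks and a vector-valued function $f$, set
\[
\cE_e(f)=\avg_{u\in B,\,v\in B'}|f_u-f_v|^2,\qquad \cE(f)=\sum_e\cE_e(f),\qquad \cV(f)=\avg_{u,v\in\T}|f_u-f_v|^2 .
\]
We use three measures.
\begin{itemize}
\item $\Pp^\T$ is the isotropic model on $\T$.
\item $\Pp^{\pole}$ is the isotropic model on $\Lambda$ with polar boundary condition. We extend its configurations to $\T$ by $e_N$.
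\item $\Pp^{\bx}$ is proportional to $e^{-\beta W}\Pp^{\pole}$, where $W=s^{-2}\sum_{ij\in E(Q)}z_i\cdot z_j$. In other words, $\lambda=1-s^{-2}$ on $E(Q)$ and $\lambda=1$ elsewhere.
\end{itemize}

\begin{proposition}\label{pr.energy}
There is an absolute constant $C_*\ge1$, and for each $m$ a constant $C_m$, such that for all $s\ge2$ and $\beta\ge C_m\log s$,
\[
\Pp^{\bx}\big(\cE(e^{2i\theta})>C_*\big)\le e^{-\beta}.
\]
\end{proposition}

It is essential that $C_*$ does not depend on $m$. In the proof we assume $\beta\ge2$, and $\err$ denotes any quantity bounded by $C(m)\log(\beta s)$. By taking $C_m$ large, we can make $\err/\beta$ smaller than any prescribed function of $m$.

\subsection{Step 1. Gaussian domination on the torus.}

Let $\phi$ be the $\R^N$-valued Gaussian free field on $\T$, with density proportional to $\exp(-\frac12\sum_{i\sim j}|\phi_i-\phi_j|^2)$ modulo constants. Gaussian domination \cite{FSS} states that
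\[
\E^\T e^{\sqrt\beta\,L(\sigma)}\le\E\,e^{L(\phi)}
\]
for every linear form $L$ vanishing on constants. If $q$ is a nonnegative quadratic form vanishing on constants, then $e^{q}$ is a Gaussian average of such exponentials. Hence $\E^\T e^{\beta q(\sigma)}\le\E\,e^{q(\phi)}$. If moreover $q(f)\le\frac14\sum_{i\sim j}|f_i-f_j|^2$, diagonalizing $q$ gives $\E\,e^{q(\phi)}\le e^{2\E q(\phi)}$.

By the Poincar\'e inequality, the last condition holds for $q=c_0\cE$ and for $q=c_0\cV$, with $c_0$ absolute. Since $\E|\phi_u-\phi_v|^2\le C\log(2+|u-v|)$, we obtain
\begin{equation}\label{e.torus}
\E^\T e^{c_0\beta\cE(\sigma)}\le e^{\err},\qquad \E^\T e^{c_0\beta\cV(\sigma)}\le e^{\err}.
\end{equation}

\subsection{Step 2. From the torus to the polar box.}

Let $\zeta_i=r_i^2$ and $\bar\zeta=\avg_\T\zeta$.

\begin{lemma}\label{l.transfer}
Let $G$ be a smooth function on $[0,1]^\T$ with $|\partial G/\partial\zeta_i|\le\kappa/|\T|$ for all $i$, where $\kappa$ depends only on $m$. Then
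\[
\E^{\pole}e^{\beta G(\zeta)}\le e^{\err}\;\E^\T e^{\beta G(\zeta)} .
\]
\end{lemma}

\begin{proof}
Tilt both measures by $e^{-\beta\kappa\bar\zeta}$, which is a product of single-site factors. By Lemma \ref{l.mono}, the radii under the tilted polar measure are stochastically smaller than under the tilted torus measure. The function $G+\kappa\bar\zeta$ is increasing, so
\[
\E^{\pole}e^{\beta G}\le\frac{\E^{\pole}e^{\beta G}}{\E^{\pole}e^{-\beta\kappa\bar\zeta}}\le\frac{\E^\T e^{\beta G}}{\E^\T e^{-\beta\kappa\bar\zeta}} .
\]
It remains to bound the last denominator from below. Let $\bar\sigma=(\bar w,\bar z)$ be the average spin on $\T$. Then $\bar\zeta\le\frac12\cV(\sigma)+|\bar w|^2$. Given the rotation invariant quantity $\cV(\sigma)$, the law of $\bar\sigma$ is rotation invariant. So $|\bar w|^2\le1/\beta$ with conditional probability at least $c/\beta$. By Jensen's inequality and \eqref{e.torus},
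\[
\E^\T e^{-\beta\kappa\bar\zeta}\ge\frac c\beta\,e^{-\kappa}\exp\big(-\tfrac12\kappa\beta\,\E^\T\cV(\sigma)\big)\ge e^{-\err}.\qedhere
\]
\end{proof}

Put $c_1=c_0/4$. The lemma applies to $G=c_1\cE(\zeta)$ and to $G=c_1\cV(\zeta)$, with $\kappa=Cm^2$. Since $|\zeta_u-\zeta_v|\le2|\sigma_u-\sigma_v|$, \eqref{e.torus} gives
\begin{equation}\label{e.pole}
\E^{\pole}e^{c_1\beta\cE(\zeta)}\le e^{\err},\qquad \E^{\pole}e^{c_1\beta\cV(\zeta)}\le e^{\err}.
\end{equation}
Under $\Pp^{\pole}$, $\zeta$ vanishes on more than half of $\T$, so $\avg_Q\zeta^2\le C\cV(\zeta)$. Jensen's inequality then gives $\E^{\pole}\avg_Q\zeta^2\le\err/\beta$. For $C_m$ large we conclude that
\begin{equation}\label{e.near}
m^2\,\E^{\pole}\avg_Q r^2\le1 .
\end{equation}

\subsection{Step 3. Rotating the spins away from the pole.}

The next lemma is the two-sided rotation argument of Pfister \cite{Pfi}.

\begin{lemma}\label{l.rot}
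Let $g\in SO(N)$, and let $F\ge0$ depend only on the spins in $Q$. Then
\[
\big(\E^{\pole}F(\sigma)\big)^2\le e^{C\beta}\,\E^{\pole}\big[F(g\sigma)^2\big].
\]
\end{lemma}

\begin{proof}
Write $g=e^T$ with $T$ skew-symmetric and $\|T\|\le\pi$. Let $\varphi_i=(1-\dist(i,Q)/R)_+$ and $\sigma_i^\pm=e^{\pm\varphi_iT}\sigma_i$. Both maps $\sigma\mapsto\sigma^\pm$ preserve the product measure and the boundary condition. We have $\|e^{tT}+e^{-tT}-2\|\le\pi^2t^2$ and $\sum_{i\sim j}(\varphi_i-\varphi_j)^2\le C$. The Gibbs density $\rho$ therefore satisfies $\rho(\sigma)\le e^{C\beta}\sqrt{\rho(\sigma^+)\rho(\sigma^-)}$. Multiply by $F$, apply Cauchy--Schwarz, and change variables.
\end{proof}

For a planar unit vector $n$, the function $\zeta^n=(n\cdot w)^2+(\sigma^3)^2$ is $\zeta$ composed with a rotation. By Lemma \ref{l.rot} and \eqref{e.pole},
\[
\E^{\pole}e^{c_1\beta\cE(\zeta^n)/2}\le e^{C\beta}.
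\]
The real and imaginary parts of $w^2$ are $\zeta^{n}-\zeta^{n'}$, with $(n,n')=(1,i)$ and $(e^{i\pi/4},e^{-i\pi/4})$ respectively. Hence, for all $t>0$,
\begin{equation}\label{e.w2}
\Pp^{\pole}\big(\cE(w^2)\ge t\big)\le4\,e^{(C-ct)\beta}.
\end{equation}

Now choose $g$ so that the $z$-part of $g\sigma$ consists of the first $N-2$ coordinates of $\sigma$. Then $W(g\sigma)\le2m^2\avg_Qr^2$. Apply Lemma \ref{l.rot} to $g^{-1}$ and $F(\sigma)=e^{-\beta W(g\sigma)/2}$. With Jensen's inequality and \eqref{e.near}, this gives
\begin{equation}\label{e.norm}
\E^{\pole}e^{-\beta W}\ge e^{-C\beta}.
\end{equation}

\subsection{Step 4. Switching on the anisotropy.}

Let $H=\sum|\sigma_i-\sigma_j|^2$, the sum being over the edges that meet $\Lambda$. Since $2z_i\cdot z_j=|z_i|^2+|z_j|^2-|z_i-z_j|^2$,
\[
W\ge m^2\avg_Q|z|^2-\frac{H}{2s^2}.
\]
Keeping all spins within $\beta^{-1/2}$ of $e_N$ shows that $Z:=\int e^{-\beta H/2}\,d\sigma\ge\beta^{-C|\Lambda|}$. So by Jensen's inequality,
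\[
\E^{\pole}e^{\beta H/s^2}\le\big(\E^{\pole}e^{\beta H/2}\big)^{2/s^2}=Z^{-2/s^2}\le e^{\err}.
\]
By Cauchy--Schwarz and \eqref{e.norm}, every event $A$ satisfies
\[
\Pp^{\bx}(A)\le e^{C\beta}\,\E^{\pole}\Big[\1_A\exp\big(-2\beta m^2\avg_Q|z|^2\big)\Big]^{1/2}.
\]
Take $A=\{\cE(w^2)\ge t\}\cup\{m^2\avg_Q|z|^2\ge t\}$. By \eqref{e.w2}, $\Pp^{\bx}(A)\le e^{-\beta}$ for some absolute constant $t$. Finally $|e^{2i\theta}-w^2|=|z|^2$, so outside $A$,
\[
\cE(e^{2i\theta})\le2\cE(w^2)+Cm^2\avg_Q|z|^4\le Ct .
\]
This proves Proposition \ref{pr.energy}. \qed

\section{Bounded energy forces the angles to align}\label{s.rigid}

We keep the notation of Section \ref{s.energy} and write $f=e^{2i\theta}$.

\begin{proposition}\label{pr.rigid}
For every integer $p\ge2$ there is $\gamma>0$ with the following property. Let $m=p^5$ and $s\ge2$. Consider a ferromagnetic $XY$ model with free boundary conditions on a graph containing $Q$. If the event $\mathsf G=\{\cE(f)\le C_*\}$ has probability at least $1-\gamma$, then
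\[
\avg_{u,v\in Q}\langle|f_u-f_v|\rangle\le C/p .
\]
\end{proposition}

\begin{proof}
Let $q=p^4$, and group the blocks into $p^2$ squares $U$ of $q\times q$ blocks. Write $F_B$ and $F_U$ for the averages of $f$ over $B$ and $U$. For $e=(B,B')$, put
\[
Y_e(\theta)=\operatorname{Im}(\overline{F_B}F_{B'})=\avg_{u\in B,\,v\in B'}\sin2(\theta_v-\theta_u).
\]
Then $|Y_e|^2\le\cE_e$ and $|F_{B'}-F_B|^2\le\cE_e$.

Fix adjacent squares $U,U'$, and join each block of $U$ to its translate in $U'$ by a straight path. Averaging over these paths gives
\[
F_{U'}-F_U=\sum_ea_e(F_{B'}-F_B),\qquad 0\le a_e\le1/q,\qquad\sum_ea_e=q .
\]
Let $S(\theta)=\sum_ea_eY_e(\theta)$. We have $|S|\le q$ always, and $|S|\le\sqrt{C_*}$ on $\mathsf G$.

\medskip\noindent\textbf{Step 1.} \emph{We claim that $\langle|S|\1_{\mathsf G}\rangle\le C/\sqrt q$.}

Let $\theta,\theta'$ be independent copies. We have $|\sin(x\pm x')-\sin x\mp\sin x'|\le(1-\cos x)+(1-\cos x')$. So when both copies lie in $\mathsf G$,
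\[
|S(\theta\pm\theta')-S(\theta)\mp S(\theta')|\le C_*/q .
\]
Put $M(t)=\langle e^{tS}\1_{\mathsf G}\rangle$. By the symmetry $\theta\mapsto-\theta$, $M(t)=\langle\cosh(tS)\1_{\mathsf G}\rangle\ge1-\gamma$. Inequality \eqref{e.dup}, applied to $e^{tS}$, gives
\[
e^{-2tC_*/q}M(t)^4\le e^{2tC_*/q}M(2t)+2\gamma e^{2tq}.
\]
If $\gamma$ is small enough in terms of $q$, it follows that
\[
4\log M(t)\le\log M(2t)+5tC_*/q\qquad(1\le t\le q).
\]
Iterate this for $t=1,2,\dots,2^{k-1}$, where $q\le2^k<2q$. Since $\log M(2^k)\le2^k\sqrt{C_*}$, we get $\log M(1)\le C/q$. Taking $\gamma\le1/q$, we obtain $\langle(\cosh S-1)\1_{\mathsf G}\rangle\le C/q$, and the claim follows.

\medskip\noindent\textbf{Step 2.} \emph{Conclusion.}

We have $\overline{F_B}F_{B'}=1-\frac12\cE_e+iY_e$, and hence $1-|F_B|^2\le\cE_e$. Therefore
\[
F_{B'}-F_B=F_B(\overline{F_B}F_{B'}-1)+(1-|F_B|^2)F_{B'}=iF_BY_e+O(\cE_e).
\]
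Let $\cE_{UU'}$ be the sum of the $\cE_e$ inside $U\cup U'$. The Poincar\'e inequality on the grid of blocks gives $\sum_{B\subset U\cup U'}|F_B-F_U|^2\le Cq^2\cE_{UU'}$. Replacing $F_B$ by $F_U$ in the term $iF_BY_e$ and using Cauchy--Schwarz, we find
\[
|F_{U'}-F_U|\le|S|+C\cE_{UU'} .
\]
On the $p\times p$ grid of squares, the average of $|F_U-F_{U'}|$ over all pairs is at most $C/p$ times its sum over adjacent pairs. By Step 1,
\[
\avg_{U,U'}\big\langle|F_U-F_{U'}|\1_{\mathsf G}\big\rangle\le\frac Cp\Big(\frac{p^2}{\sqrt q}+C_*\Big)\le\frac Cp .
\]
Let $U(u)$ be the square containing $u$. The same Poincar\'e inequality and the bound $1-|F_B|^2\le\cE_e$ give $\avg_u|f_u-F_{U(u)}|^2\le Cq^2\cE/m^2$, which is at most $C/p^2$ on $\mathsf G$. The complement of $\mathsf G$ contributes at most $2\gamma$.
\end{proof}

\begin{corollary}\label{c.box}
For every $\delta>0$ there are $m\ge32$ and $C_\delta$ with the following property. If $s\ge2$, $\beta\ge C_\delta\log s$ and $\ell=\lfloor R/2\rfloor$, then there are $u,v\in Q$ with $v-u=(\ell,0)$ and
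\[
\Pp^{\bx}\Big(\langle\cos2(\theta_u-\theta_v)\rangle_{\Lambda,\,\beta r_ir_j}<1-\delta\Big)\le\delta .
\]
\end{corollary}

\begin{proof}
Take $m=p^5$. The boundary spins have $w=0$. So, given $r$, the angles form the free $XY$ model on $\Lambda$ with couplings $\beta r_ir_j$.

By Proposition \ref{pr.energy}, outside a set of radii of probability $e^{-\beta/2}$, the event $\mathsf G$ has conditional probability at least $1-e^{-\beta/2}$. For $C_\delta$ large, Proposition \ref{pr.rigid} then gives $\avg_{u,v}\E^{\bx}|f_u-f_v|\le C/p$.

At least half of the points $u\in Q$ have $u+(\ell,0)\in Q$. The triangle inequality through a uniform third point shows that one of them satisfies $\E^{\bx}|f_u-f_{u+(\ell,0)}|\le C/p$. Choose $p$ with $C/p\le\delta^2$. Since $1-\cos2(\theta_u-\theta_v)\le|f_u-f_v|$, Markov's inequality concludes the proof.
\end{proof}

\section{Gaussian flows survive sparse holes}\label{s.holes}

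This section is independent of the previous ones. Fix $a\ne b$ in $\Z^2$, a box $\LL$ centred at $a$, and $K\ge1$. We consider real flows $j$ on $\Z^2$, supported on $E(\LL)$, such that
\[
\dv j=k(j)\,(\delta_a-\delta_b)\qquad\text{with }k(j)\in\Z .
\]
Fix a monotone lattice path $\gamma$ from $a$ to $b$. Then $j=k(j)\gamma+\nabla^\perp h_j$ for a unique \emph{height function} $h_j$ on the faces which vanishes outside $\LL$. For a set $\cA$ of faces and a set $\cF$ of edges, let
\[
\cG(\cA,\cF)=\{j:\ h_j\in\Z\text{ on }\cA,\ \ j=0\text{ on }\cF\}.
\]
We call the edges of $\cF$ \emph{frozen}. The group of integer flows vanishing on $\cB$ is $\cG_\cB:=\cG(\text{all faces},\cB)$.

For weights $\kappa\in(0,1/K]^{E(\LL)}$, write $\|j\|_\kappa^2=\sum_e\kappa_ej_e^2$. For a closed group $\cG$ of flows, with Haar measure $dj$, and a shift $t\in\R^{E(\LL)}$, set
\[
Z_k=\int_{\cG}\1_{k(j)=k}\;e^{-\|j-t\|_\kappa^2/2}\,dj,\qquad \Gamma(\cG)=\inf_{\kappa,t}\frac{Z_1+Z_{-1}}{2Z_0}.
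\]
For integer flows and $t=0$, this ratio is the two-point function of a Villain model.

\begin{proposition}\label{pr.holes}
There are absolute constants $p_0,K_0,C>0$ with the following property. Let $K\ge K_0$, and let $\LL$ be large enough in terms of $|a-b|$. Let $\cB$ be a random set of edges with $\Pp(S\subset\cB)\le p_0^{|S|}$ for every $S$. Then
\[
\E\,\Gamma(\cG_\cB)\ge\tfrac12(2+|a-b|)^{-C/K}.
\]
\end{proposition}

As in \cite{FS}, we remove the integrality constraints scale by scale, using Poisson summation and convex combinations of positive measures. Here, when a removal fails, we simply freeze the surrounding region and try again at the next scale. The decomposition of a sparse set into islands goes back to G\'acs \cite{Gac}.

\subsection{Step 1. Removing one integrality constraint.}

\begin{lemma}\label{l.coset}
Let $\cG'\subset\cG$ be closed groups of flows.
\begin{enumerate}
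\item If the integrand of $Z_k$ is multiplied by a $\cG'$-invariant function $\Psi\ge0$, the resulting integrals over $\cG$ satisfy $Z_1+Z_{-1}\ge2\Gamma(\cG')Z_0$. In particular, $\Gamma(\cG)\ge\Gamma(\cG')$.
\item If $g\in\cG$ and $k(g)=1$, then $\Gamma(\cG)\ge e^{-|g|^2/2K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\cG'$ has no element with $k=1$, then $\Gamma(\cG')=0$. Otherwise every coset of $\cG'$ has a representative with $k=0$. Absorb this representative into $t$, apply the definition of $\Gamma(\cG')$, and integrate over the cosets.

(2) Translate by $\pm g$, and use $e^{-\|x+g\|_\kappa^2/2}+e^{-\|x-g\|_\kappa^2/2}\ge2e^{-\|x\|_\kappa^2/2-\|g\|_\kappa^2/2}$.
\end{proof}

\begin{lemma}\label{l.free}
Let $I\subset\cA$ be a nonempty set of faces which are connected to each other by dual paths crossing only edges of $\cF$. Let $\chi$ be a function on the faces, equal to $1$ on $I$, and to $0$ on $\cA\setminus I$ and outside $\LL$. Suppose that $g=\nabla^\perp\chi$ vanishes on $\cF$ and that $|g|^2\le K$. Then for every $\pi_0\in[e^{-K/|g|^2},1]$,
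\[
\Gamma\big(\cG(\cA,\cF)\big)\ge(1-\pi_0)\,\Gamma\big(\cG(\cA\setminus I,\cF)\big)+\pi_0\,\Gamma\big(\cG(\cA,\cF\cup\operatorname{supp}g)\big).
\]
\end{lemma}

\begin{proof}
Call the three groups $\cG$, $\cG^+$ and $\cG^-$, in order of appearance. Then $\cG^-\subset\cG\subset\cG^+$. For $j\in\cG^+$, the height $h_j$ is constant modulo $1$ on $I$. Hence $\cG^+=\cG+\R g$, and also $\cG\cap\R g=\Z g$.

Fix $\kappa$, $t$ and a face $x\in I$. Let $v=\|g\|_\kappa^{-2}$, so that $v\ge K/|g|^2\ge1$. Apply Poisson summation along each line $j+\R g$. It shows that $Z_k$ for $\cG$ equals the same integral over $\cG^+$ with the extra factor
\[
\vartheta(j)=\sum_{n\in\Z}e^{-2\pi^2vn^2}\cos\Big(2\pi n\big(h_j(x)-v\,\langle j-t,g\rangle_\kappa\big)\Big).
\]
Put $\nu=4e^{-2\pi^2v}$. Then $|\vartheta-1|\le\nu$, so $\vartheta=(1-\nu)+\Psi$ with $0\le\Psi\le2\nu$. The function $\Psi$ is $\cG^-$-invariant, because elements of $\cG^-$ vanish on the support of $g$ and have an integer height at $x$.

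By Lemma \ref{l.coset}(1), the constant term gives a ratio at least $\Gamma(\cG^+)$, and the term $\Psi$ gives a ratio at least $\Gamma(\cG^-)$. The share of $\Psi$ in $Z_0$ is at most $2\nu\le e^{-v}\le\pi_0$. Since $\Gamma(\cG^+)\ge\Gamma(\cG^-)$, the lemma follows.
\end{proof}

We read this inequality as a coin toss. With probability $1-\pi_0$, the constraint on $I$ disappears. Otherwise the attempt \emph{fails}, and the support of $g$ is frozen.

\subsection{Step 2. The surviving constraints are sparse.}

Let $L_1$ be a large absolute constant, $L_{k+1}=L_k^{3/2}$, and $p_0=L_1^{-9}$. For each face $x$ and each $k\ge0$, take a Bernoulli variable $\xi_{k,x}$, with mean $p_0$ if $k=0$ and $L_k^{-15}$ if $k\ge1$. These variables are independent of each other and of $\cB$.

Let $\cA_1$ be the set of faces $x$ which have a side in $\cB$ or satisfy $\xi_{0,x}=1$. An \emph{island} of $\cA_k$ is a nonempty subset $I$ such that
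\[
\operatorname{diam}I\le20L_k,\qquad\dist(I,\cA_k\setminus I)>L_{k+1}.
\]
Distinct islands are disjoint. We obtain $\cA_{k+1}$ from $\cA_k$ by removing every island whose lexicographically first face $x$ has $\xi_{k,x}=0$.

The \emph{zone} of a subset of $\cA_k$ is the set of edges within distance $20L_k$ of it. Let $\cF_k$ be the union of the zones of $\cA_1,\dots,\cA_k$. Let $\cF_k^-$ be the union of the zones of the islands removed at the levels $i<k$. Thus $\cF_k$ is the union of $\cF_k^-$ and the zone of $\cA_k$.

\begin{lemma}\label{l.sparse}
For every face $x$ and every $k\ge1$, $\Pp(x\in\cA_k)\le L_k^{-8}$.
\end{lemma}

\begin{proof}
To each $x\in\cA_k$ we attach a \emph{witness}. This is a set of edges of $\cB$ and of variables $\xi$ equal to $1$, all located within distance $3L_k$ of $x$. For $k=1$, the witness is a side of $x$ or the variable $\xi_{0,x}$.

Let $x\in\cA_{k+1}$. If $x$ lies in an island of $\cA_k$, then $\xi_{k,y}=1$ for some $y$ within distance $20L_k$, and this variable is the witness. Otherwise there is $y\in\cA_k$ with $10L_k<|x-y|\le2L_{k+1}$. We then take the union of the level-$k$ witnesses of $x$ and $y$, which are disjoint.

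Give weight $p_0$ to each edge, and give each variable $\xi$ its mean as weight. A given set is a witness with probability at most the product of its weights. Let $q_k$ be the sum of these products over all possible level-$k$ witnesses of a face. Then $q_1\le5p_0$ and
\[
q_{k+1}\le CL_{k+1}^2q_k^2+CL_k^2L_k^{-15}.
\]
If $q_k\le L_k^{-8}$, the right side is at most $CL_k^{-13}\le L_{k+1}^{-8}$.
\end{proof}

\begin{lemma}\label{l.metric}
Every dual path from $x$ to $y$ crosses at least $\frac12|x-y|-\frac1{100}L_k$ edges outside $\cF_k^-$.
\end{lemma}

\begin{proof}
We prove a lower bound $\mu_k|x-y|-E_k$ by induction, starting from $\mu_1=1$ and $E_1=0$. Assume it holds at level $k$, with $E_k\le L_k$.

The zones of the islands removed at level $k$ are connected in the dual graph, have diameter at most $62L_k$, and are at mutual distance at least $L_{k+1}/2$. An optimal path for level $k+1$ may be assumed to visit each of them at most once. Suppose it visits $n$ of them, and let $\Sigma$ be the sum of the displacements of its $n+1$ remaining pieces. Then
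\[
n\le1+2\Sigma/L_{k+1},\qquad\Sigma\ge|x-y|-62nL_k,
\]
and the path costs at least $\mu_k\Sigma-(n+1)E_k$. We may therefore take $\mu_{k+1}=\mu_k-126L_k/L_{k+1}$ and $E_{k+1}=64L_k$. For $L_1$ large, $\mu_k\ge\frac12$ and $E_k\le L_k/100$ for all $k$.
\end{proof}

\subsection{Step 3. Going up the scales.}

We claim that for each fixed $k$, and $K\ge K_0$,
\begin{equation}\label{e.iter}
\E\,\Gamma(\cG_\cB)\ge\E\,\Gamma\big(\cG(\cA_k,\cF_k)\big),
\end{equation}
where the flows on the right are supported in $\LL$ with its sides moved inwards by $2(L_2+\dots+L_k)$.

For $k=1$, visit the faces of $\LL$ one at a time, and skip those which already have a frozen side. To each other face $x$, apply Lemma \ref{l.free} with $\chi=\1_x$ and the coin $\xi_{0,x}$. This is allowed when $e^{-K/4}\le p_0$. At the end, the frozen edges are sides of faces of $\cA_1$, and the constrained faces belong to $\cA_1$ or are adjacent to it. So the resulting group contains $\cG(\cA_1,\cF_1)$.

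To pass from $k$ to $k+1$, let $I$ be an island of $\cA_k$. Let $d(y)$ be the dual graph distance from $I$ to $y$, where the edges of $\cF_k^-$ and of the zone of $I$ have length zero. By Lemma \ref{l.metric}, $d(y)\ge\frac12\dist(y,I)-CL_k$.

Put $\chi=\varphi(d)$, where $\varphi=1$ on $[0,L_k]$, $\varphi=0$ on $[L_{k+1}/20,\infty)$, and $\varphi$ is affine in $\log d$ in between. Then $g=\nabla^\perp\chi$ is supported within distance $L_{k+1}/5$ of $I$, and it vanishes on $\cF_k$. On an edge at distance $\varrho$ from $I$,
\[
|g_e|\le\frac{C}{\max(\varrho,L_k)\log L_k},\qquad\text{so that}\qquad|g|^2\le\frac C{\log L_k}.
\]
Thus $e^{-K/|g|^2}\le L_k^{-15}$ for $K\ge K_0$, and Lemma \ref{l.free} applies with the coin of $I$. The supports belonging to different islands are disjoint, so we can treat the islands one after the other. A failed attempt freezes only edges of $\cF_{k+1}$.

We treat in this way all islands at distance at least $L_{k+1}$ from the complement of the current box. We then move the sides of the box inwards by $2L_{k+1}$. Heights now vanish on the untreated islands, so the resulting group contains $\cG(\cA_{k+1},\cF_{k+1})$. Lemma \ref{l.coset}(1) gives \eqref{e.iter}.

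\subsection{Step 4. A flow of logarithmic energy.}

Let $n=|a-b|$ and $V=\{x:|x-a|\le3n\}$. Fix $k_0$ with $L_{k_0}\ge3n$. Take $\LL$ so large that the box in \eqref{e.iter} contains $V$ for $k=k_0$. By Lemma \ref{l.sparse}, the following event has probability at least $\frac12$:
\[
\dist(\cA_k,\{a,b\})>4L_{k+1}\qquad\text{for all }k\ge1 .
\]
We work on this event. Give capacity $0$ to the edges of $\cF_{k_0}$, and capacity $C_1/(1+\dist(e,\{a,b\}))$ to the other edges $e$ of $V$. We claim that every cut between $a$ and $b$ in $V$ has capacity at least $1$, if the absolute constant $C_1$ is large enough.

A minimal cut is a dual path which either surrounds one of $a,b$ or has both ends on the boundary of $V$. It crosses $\gamma$ at some edge $e$, at distance $\varrho\le n$ from $\{a,b\}$.
\begin{itemize}
\item If $\varrho\le L_1$, then $e$ is not frozen, and its capacity alone suffices.
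\item Otherwise $L_k<\varrho\le L_{k+1}$ for some $k$. Follow the cut from $e$ until it is at distance $\varrho/2$ from $e$. All frozen edges on this piece belong to $\cF_k^-$. By Lemma \ref{l.metric}, the piece crosses at least $\varrho/5$ other edges, each of capacity at least $C_1/(1+2\varrho)$.
\end{itemize}
This proves the claim. The max-flow min-cut theorem now gives a unit flow $g$ from $a$ to $b$ in $V$, which vanishes on $\cF_{k_0}$ and has $|g|^2\le C\log(2+n)$. Its height vanishes outside $V$, and hence on $\cA_{k_0}$. So $g\in\cG(\cA_{k_0},\cF_{k_0})$. Lemma \ref{l.coset}(2) and \eqref{e.iter} complete the proof of Proposition \ref{pr.holes}. \qed

\section{Proof of the finite-size criterion}\label{s.crit}

We prove Theorem \ref{th.crit}. Fix $K\ge K_0$ such that the exponent in Proposition \ref{pr.holes} is at most $\alpha$. We identify $\ell\Z^2$ with $\Z^2$, and measure distances between coarse edges in these units. Let $\LL$ be the box of Proposition \ref{pr.holes}, and assume that $D$ contains $\Lambda_e$ for all $e\in E(\LL)$. The couplings $J$ are fixed until the proof of Lemma \ref{l.marks}.

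\subsection{Moving sources across a coarse edge.}

For an integer flow $n$ on $E(D)$, let $\mathrm{wt}(n)=\prod_{xy}I_{n_{xy}}(J_{xy})>0$, where the $I_k$ are the modified Bessel functions. Let $Z(\mathbf b)$ be the total weight of the flows with divergence $\mathbf b$. Fourier expansion gives
\[
Z(\mathbf b)/Z(0)=\langle\cos(\mathbf b\cdot\theta)\rangle_{D,J}\le1 .
\]
Define $Z_e$ in the same way on $E(\Lambda_e)$. For $e=(u,v)$, put $\mathbf a_e=2(\delta_u-\delta_v)$. If $e$ is not $\delta$-bad, then \eqref{e.RS} gives, for every integer vector $\tau$ on $\Lambda_e$ with zero sum,
\begin{equation}\label{e.convex}
Z_e(\tau+\mathbf a_e)\,Z_e(\tau-\mathbf a_e)\ge(1-\delta)^2Z_e(\tau)^2 .
\end{equation}

Let $\Omega$ be the set of pairs $\omega=(n,U)$, where $U\in[0,1)^{E(\LL)}$. Equip it with the measure $d\omega=\mathrm{wt}(n)\,dU$. Let $\Omega_0\subset\Omega$ be the part where $\dv n=0$.

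Fix $e$, and let $\tau$ be the divergence of the restriction of $n$ to $E(\Lambda_e)$. The pairs $(n|_{E(\Lambda_e)},U_e)$ with a given $\tau$ form countably many intervals, of total mass $Z_e(\tau)$. Placing these intervals end to end defines a bijection $\iota_\tau$ onto $[0,1)$, which maps the normalized measure to Lebesgue measure.

For $k\in\Z$, let $T_e^k$ act on these coordinates by $\iota_{\tau+k\mathbf a_e}^{-1}\circ\iota_\tau$, and leave the others unchanged. This is a bijection of $\Omega$, with inverse $T_e^{-k}$. It adds $k\mathbf a_e$ to $\dv n$, and its Jacobian is $Z_e(\tau+k\mathbf a_e)/Z_e(\tau)$.

Colour the coarse edges with $n_0$ colours, $n_0$ absolute, so that squares $\Lambda_e$ of the same colour are disjoint. For $j\in\Z^{E(\LL)}$, let $T^j$ be the composition of the maps $T_e^{j_e}$, one colour after the other. By the chain rule, its Jacobian is a product $\prod_e\cJ_e(j,\omega)$ with one factor for each map. Since $T^j$ adds $2\dv j$ to the divergence,
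\begin{equation}\label{e.change}
\int_{\Omega_0}\prod_e\cJ_e(j,\omega)\,d\omega=Z(2\dv j).
\end{equation}

Each map reads and changes only the coordinates of its own square. So there is an absolute constant $d_0\ge20$ with the following property. Let $N(e)$ be the set of edges of $\LL$ within distance $d_0$ of $e$. In a composition of at most $2n_0$ single-colour layers, deleting the maps outside $N(e)$ does not change the final coordinates in $\Lambda_e$. In particular, $\cJ_e(j,\omega)$ depends on $j$ only through $j|_{N(e)}$. We write $|j|_e^2=\sum_{e'\in N(e)}j_{e'}^2$.

\subsection{The Jacobians are typically close to one.}

Let $n_1$ be an absolute constant with $n_1\ge2|N(e)|$ for all $e$. A \emph{word at $e$} is a composition $\ww=T_{e_L}^{k_L}\cdots T_{e_1}^{k_1}$, with $L\le n_1$ and all $e_i\in N(e)$. We write $\cJ_\ww$ for its Jacobian, and $|\ww|^2=\sum_ik_i^2$. Set
\[
X_e(\omega)=\sum_{\ww\text{ at }e}(1+|\ww|^2)^{-n_1}\cJ_\ww(\omega).
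\]
The sum of the coefficients is bounded by an absolute constant.

Suppose $e_1,\dots,e_n$ are at mutual distance more than $3d_0$. Words at these edges act on disjoint sets of coordinates. So the product of their Jacobians integrates over $\Omega_0$ to $Z(\mathbf b)$ for some $\mathbf b$, and $Z(\mathbf b)\le Z(0)$. If $\omega'$ has the normalized law on $\Omega_0$, Markov's inequality therefore gives
\begin{equation}\label{e.atyp}
\Pp\big(X_{e_i}(\omega')>1/\delta\text{ for all }i\big)\le(C\delta)^n .
\end{equation}

\begin{lemma}\label{l.words}
Let $\delta$ be small and $\eta=\delta^{1/3}$. Suppose that no edge of $N(e)$ is $\delta$-bad and that $X_e(\omega')\le1/\delta$. Then every word $\ww$ at $e$ satisfies
\[
|\log\cJ_\ww(\omega')|\le\eta\,(1+|\ww|^2).
\]
\end{lemma}

\begin{proof}
Let $\ww$ have fewer than $n_1$ letters, and let $e'\in N(e)$. Put $u(k)=\log\cJ_{T_{e'}^k\ww}(\omega')$, so that $u(0)=\log\cJ_\ww(\omega')$. By \eqref{e.convex}, the function $v(k)=u(k)-u(0)+2\delta k^2$ is convex, and $v(0)=0$. Hence, for $k\ne0$ and $M=|k|\lceil\delta^{-1/2}\rceil$,
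\[
|v(k)|\le\frac{|k|}{M}\max\{v(M),v(-M)\}.
\]
The bound on $X_e$ gives $u(\pm M)\le\log(1/\delta)+n_1\log(1+|\ww|^2+M^2)$. Also $2\delta M^2\le8k^2$ and $|k|/M\le\sqrt\delta$. Therefore
\[
|u(k)|\le2|u(0)|+C\sqrt\delta\,\log(1/\delta)\,(1+|\ww|^2+k^2).
\]
The empty word has Jacobian $1$, and we conclude by induction on the at most $n_1$ letters.
\end{proof}

\subsection{A Gaussian flow on the coarse lattice.}

Let $\pi(j)=e^{-|j|^2/4K}$. Let $\Pi_k$ be the sum of $\pi(j)$ over the integer flows on $\LL$ with $\dv j=k(\delta_a-\delta_b)$. We use the standard consequence of Poisson summation that the Gaussian mass of a lattice can only decrease under a translation. It gives $\Pi_{\pm1}\le\Pi_0$. It also shows that a divergence-free $j$ with law $\pi/\Pi_0$ satisfies
\begin{equation}\label{e.subg}
\E\,e^{\langle t,j\rangle}\le e^{K|t|^2}\qquad\text{for all }t .
\end{equation}
Define
\[
\mathcal Z_k=\int_{\Omega_0}\ \sum_{\dv j=k(\delta_a-\delta_b)}\pi(j)\prod_e\cJ_e(j,\omega)\,d\omega .
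\]
By \eqref{e.change}, $\mathcal Z_k=\Pi_k\,Z(2k(\delta_a-\delta_b))$. Hence
\begin{equation}\label{e.ratio}
\langle\cos2(\theta_a-\theta_b)\rangle_{D,J}\ge\frac{\mathcal Z_1+\mathcal Z_{-1}}{2\mathcal Z_0}.
\end{equation}

We now split each Jacobian into a Gaussian part and a nonnegative remainder:
\[
\cJ_e=\cJ_e^0+\cJ_e^1,\qquad\cJ_e^0(j,\omega)=e^{-2\eta|j|_e^2}\,\inf_{j'}\Big(\cJ_e(j',\omega)\,e^{2\eta|j'|_e^2}\Big).
\]
The infimum is over all $j'\in\Z^{E(\LL)}$. Expand the product over $e$. Let $\cM$ be the set of \emph{marked} edges, those for which $\cJ_e^1$ is chosen, and put $\cB=\bigcup_{e\in\cM}N(e)$. Normalizing the terms of $\mathcal Z_0$ defines a law for $(\omega,j,\cM)$.

For fixed $\omega$ and $\cM$, the weight of $j$ is $e^{-\|j\|_\kappa^2/2}$ times a nonnegative function of $j|_\cB$. Here $\frac1{2K}\le\kappa_e\le\frac1{2K}+4\eta n_1$, which is at most $\frac1K$ for small $\delta$. So Lemma \ref{l.coset}(1) applies with $\cG'=\cG_\cB$. Together with \eqref{e.ratio}, it gives
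\[
\langle\cos2(\theta_a-\theta_b)\rangle_{D,J}\ge\E\big[\Gamma(\cG_\cB)\mid J\big].
\]
Theorem \ref{th.crit} now follows from Proposition \ref{pr.holes} and the next lemma.

\begin{lemma}\label{l.marks}
If $\delta$ is small enough in terms of $K$, then, averaging also over $J$, $\Pp(S\subset\cB)\le p_0^{|S|}$ for every $S$.
\end{lemma}

\begin{proof}
Put $\omega'=T^j\omega$. By the change of variables formula, given $J$, the variables $\omega'$ and $j$ are independent. Their laws are the normalized measure on $\Omega_0$ and $\pi/\Pi_0$. Given $(J,\omega,j)$, the edges are marked independently, with probabilities $1-\cJ_e^0/\cJ_e$.

Suppose that $e$ satisfies the hypotheses of Lemma \ref{l.words}, and let $j'$ be arbitrary. Starting from $\omega'$, apply $(T^j)^{-1}$, and then the layers of $T^{j'}$ preceding the colour of $e$. Delete the maps outside $N(e)$. This gives a word $\ww$ at $e$ such that
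\[
\cJ_e(j',\omega)=\cJ_{\ww'}(\omega')/\cJ_\ww(\omega'),\qquad\ww'=T_e^{j'_e}\ww,\qquad|\ww'|^2\le|j|_e^2+|j'|_e^2 .
\]
By Lemma \ref{l.words},
\[
|\log\cJ_e(j',\omega)|\le2\eta\,(1+|j|_e^2+|j'|_e^2)\qquad\text{for all }j'.
\]
It follows that $e$ is marked with conditional probability at most $8\eta(1+|j|_e^2)$.

Every marked edge $e$ is of at least one of four types:
\begin{enumerate}
\item $N(e)$ contains a $\delta$-bad edge;
\item $X_e(\omega')>1/\delta$;
\item $|j_{e'}|>\eta^{-1/4}$ for some $e'\in N(e)$;
\item none of the above holds, and $e$ is marked.
\end{enumerate}
Consider $n$ edges at mutual distance more than $3d_0$. The probability that they are all of one given type is at most $\nu^n$, where $\nu\to0$ as $\delta\to0$ with $K$ fixed. For the first three types this follows from \eqref{e.hyp}, \eqref{e.atyp} and \eqref{e.subg} respectively. For the fourth, the conditional probability of each mark is at most $C\sqrt\eta$. Some type occurs at least $n/4$ times, so all $n$ edges are marked with probability at most $(4\nu^{1/4})^n$.

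Finally, any set $S$ contains at least $|S|/C$ edges at mutual distance more than $5d_0$. If $S\subset\cB$, each of them is within distance $d_0$ of a marked edge. Hence $\Pp(S\subset\cB)\le(C\nu^{1/4})^{|S|/C}$, which is at most $p_0^{|S|}$ for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{th.main}}\label{s.main}

Given $\alpha$, take $\delta$ from Theorem \ref{th.crit}, and then $m$ and $C_\delta$ from Corollary \ref{c.box}. Let
\[
s=\max\big(2,\lceil\eps^{-1/2}\rceil\big),\qquad R=ms,\qquad\ell=\lfloor R/2\rfloor .
\]
Then $s^{-2}\le\eps$ and $\log s\le\log(2/\eps)$. We take $C(\alpha)=C_\delta$, so that Corollary \ref{c.box} applies.

\subsection{Reduction to the polar boundary condition.}

Fix $a\ne b$, and let $D_0$ be a large box centred at $a$. Write
\[
c_r(x,y)=\langle\cos(\theta_x-\theta_y)\rangle_{D_0,\,\beta r_ir_j}.
\]
By Ginibre's inequality, this is an increasing function of $r$. Let $\Pp_0$ be the model in $D_0$ with parameter $|\lambda|$ and polar boundary condition.

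Consider the $\lambda$-model in a domain $D\supset D_0$ with an aligned boundary condition. Given $r$, its angles form a ferromagnetic $XY$ model, whose two-point function is at least $c_r$. By Lemma \ref{l.mono}, its radii dominate those of $\Pp_0$. Hence
\begin{equation}\label{e.reduc}
\langle w_a\cdot w_b\rangle_D\ge\E_0\big[r_ar_b\,c_r(a,b)\big].
\end{equation}

\subsection{Bad edges are rare.}

We check \eqref{e.hyp} under $\Pp_0$, for $J_{ij}=\beta r_ir_j$ and the coarse lattice $a+\ell\Z^2$. For each $e_i$, place a copy of $Q\subset\Lambda$, reflected if $e_i$ is vertical, so that the points $u,v$ of Corollary \ref{c.box} are the endpoints of $e_i$. Since $2R\le5\ell$, this copy lies in $\Lambda_{e_i}$.

Pin all spins outside these copies to $e_N$. Raise the coupling of the $z$-components from $\beta|\lambda|$ to $\beta(1-s^{-2})$ inside the copies of $Q$, and to $\beta$ elsewhere. By Lemma \ref{l.mono}, this decreases the radii stochastically. The resulting measure is a product of copies of $\Pp^{\bx}$. Being $\delta$-bad is a decreasing event, so \eqref{e.hyp} follows from Corollary \ref{c.box}.

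\subsection{Conclusion.}

Choose $b'\in a+\ell\Z^2$ with $|b-b'|\le\ell$. For $D_0$ large, Theorem \ref{th.crit} and the first inequality of Lemma \ref{l.ising} give
\[
\E_0\,c_r(a,b')\ge\tfrac18\big(2+|a-b'|/\ell\big)^{-\alpha}.
\]
(This is trivial if $b'=a$.) By the second inequality of Lemma \ref{l.ising} and the FKG inequality for the radii,
\[
\E_0\big[r_ar_b\,c_r(a,b)\big]\ge\tfrac12\;\E_0[r_a]\;\E_0\big[r_b\,c_r(b',b)\big]\;\E_0\big[c_r(a,b')\big].
\]
By Lemma \ref{l.mono}, the first two expectations on the right are at least their values in polar boxes of radius $\ell$ around $a$ and $b$. These values are bounded below by a positive constant depending only on $\beta$, $\lambda$ and $\ell$. Combined with \eqref{e.reduc}, this proves the theorem. \qed

\section{A matching bound in the exponential phase}\label{s.massive}

We prove Theorem \ref{th.massive}. The argument uses a Ward identity, as in \cite{AS}, and ends with a convolution inequality like the one used for the hemisphere in \cite[Section 9]{GM}.

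Changing the sign of $z$ on one sublattice, we may assume $\lambda\ge0$. Work in a finite $D$ with free boundary conditions, and let $G_k(u,v)=\langle\sigma_u^k\sigma_v^k\rangle\ge0$. Apply the generator of global rotations in the $(1,3)$-plane to $\sigma_u^1\sigma_v^3$, and integrate by parts. This gives
\[
G_1(u,v)-G_3(u,v)=\beta\eps\sum_{(i,j):\,i\sim j}\langle\sigma_u^1\sigma_i^1\,\sigma_j^3\sigma_v^3\rangle,
\]
where the sum is over oriented edges.

Given $r$, the products $\sigma_u^1\sigma_i^1$ and $\sigma_j^3\sigma_v^3$ are independent. Their conditional means are respectively increasing and decreasing in $r$. By FKG, each term of the sum is at most $G_1(u,i)G_3(j,v)$.

By Lemma \ref{l.mono}, lowering the planar coupling from $\beta$ to $\lambda\beta$ decreases $r$, and so increases $G_3$. Thus $G_3$ is at most the two-point function of the isotropic model at inverse temperature $\lambda\beta$.

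Let $b=\frac1{8\pi}\log\frac1\eps$, so that $\lambda\beta\le b$. By (M), $G_3\le g$, where
\[
g(u,v)=\min\big\{1,\ C(b+|u-v|)^pe^{-c|u-v|/X(b)}\big\}.
\]
For $N=4$, we first condition on $\sigma^4$, which leaves an $\Sp^2$ model with edge strengths at most $b$. Writing $A$ for the adjacency matrix, we have shown that
\[
G_1\le g+\beta\eps\,G_1Ag\qquad\text{entrywise}.
\]

Use the submultiplicative norm $\|G\|=\max_u\sum_ve^{\mu|u-v|}|G(u,v)|$. We have $\sum_vg(u,v)\le Cb^2X(b)^2$. So for $\mu=\mu(b)\in(0,1)$ small enough, $\|g\|\le Cb^2X(b)^2$ as well. Since $\eps=e^{-8\pi b}$,
\[
\beta\eps\,\|A\|\,\|g\|\le Cb^3e^{-2\eta b}\le\tfrac12
\]
for small $\eps$. As $D$ is finite, $\|G_1\|<\infty$, and hence $\|G_1\|\le2\|g\|$. This bound is uniform in $D$, and $\langle w_u\cdot w_v\rangle=2G_1(u,v)$. \qed

\section{Open problems}

\begin{OP}
Prove \eqref{e.pred} with its constant.
\end{OP}

Our constant $C(\alpha)$ is large because Section \ref{s.energy} needs the isotropic model to be almost perfectly aligned at scale $\eps^{-1/2}$. Near the predicted threshold, its two-point function at that scale should be small but positive. One would need a sharp lower bound on this two-point function, and a version of Theorem \ref{th.crit} in which the endpoints of a coarse edge are replaced by block averages.

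\begin{OP}
Extend Theorem \ref{th.main} to $N\ge5$.
\end{OP}

Our proof of Lemma \ref{l.mono} would require Ginibre's inequality for the $O(N-2)$ model.

\appendix

\section{Correlation inequalities}\label{a.corr}

We use Ginibre's inequalities \cite{Gin} in the following form. In a ferromagnetic Ising or $XY$ model, spin products, respectively the functions $\cos(n\cdot\theta)$, have nonnegative means and nonnegative covariances. In particular, their means increase with the couplings. We also use that inserting signs or phases in the couplings can only decrease the modulus of a correlation; see \cite{MMP} for the $XY$ case.

\subsection{Monotonicity of the radii.}

The next lemma is essentially contained in \cite{KPV,Dun}; see also \cite{CC}. On a finite graph, consider the weight
\[
\exp\Big(\sum_{i\sim j}\big(J_{ij}\,w_i\cdot w_j+J^\perp_{ij}\,z_i\cdot z_j\big)+\sum_i\big(h_i\operatorname{Re}w_i+h_i^\perp\cdot z_i+V_i(r_i)\big)\Big),
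\]
with $J,h\ge0$ and bounded $V_i$. Call it \emph{ferromagnetic} if $J^\perp\ge0$ and every $h_i^\perp$ is a nonnegative multiple of $e_N$. Pinning $\sigma_i$ to $e_N$ is the limit $|h_i^\perp|\to\infty$.

\begin{lemma}\label{l.mono}
In a ferromagnetic model, the radii satisfy the FKG inequality. Moreover, consider two models with the same $V$, of which the second is ferromagnetic and has parameters
\[
\tilde J\le J,\qquad\tilde h\le h,\qquad\tilde J^\perp\ge|J^\perp|,\qquad|\tilde h^\perp|\ge|h^\perp| .
\]
Then the radii of the first model stochastically dominate those of the second.
\end{lemma}

\begin{proof}
With respect to a product measure, $r$ has density proportional to $Z^\parallel(r)Z^\perp(\rho)$, where $\rho_i=\sqrt{1-r_i^2}$. Here $Z^\parallel$ is an $XY$ partition function. The factor $Z^\perp$ is an Ising partition function if $N=3$, and an $XY$ partition function if $N=4$. We have
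\[
\partial_{r_i}\log Z^\parallel=\sum_jJ_{ij}r_j\langle\cos(\theta_i-\theta_j)\rangle+h_i\langle\cos\theta_i\rangle,
\]
which increases with $r$, $J$ and $h$. In the same way, $\partial_{\rho_i}\log Z^\perp$ is at most its value in the ferromagnetic model with parameters $|J^\perp|$ and $|h^\perp|$. That value increases with $\rho$ and with these parameters.

Let $P$ and $\tilde P$ be the two densities. Since $\rho_i$ decreases with $r_i$, we get $\partial_i\log P(r)\ge\partial_i\log\tilde P(\tilde r)$ whenever $r\ge\tilde r$ and $r_i=\tilde r_i$. Integrating gives
\[
P(r\vee\tilde r)\,\tilde P(r\wedge\tilde r)\ge P(r)\,\tilde P(\tilde r)\qquad\text{for all }r,\tilde r .
\]
By Preston's theorem \cite{Pre}, this condition implies the domination. For $P=\tilde P$ it implies the FKG inequality. Both conclusions are preserved under weak limits, so they extend to pinned spins.
\end{proof}

\subsection{Two consequences of duplication.}

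From now on we consider a ferromagnetic $XY$ model with free boundary conditions, and write $c(\mathbf b)=\langle\cos(\mathbf b\cdot\theta)\rangle$. Inequality \eqref{e.RS} below is the $XY$ analogue of an inequality of Regev and Stephens-Davidowitz for Gaussians on lattices \cite{RS}, which was applied to BKT phases in \cite{AHPS}.

\begin{lemma}
Let $\theta,\theta'$ be independent copies, let $F$ be real and bounded, and let $\mathbf b,\mathbf b'$ be integer vectors. Then
\begin{align}
\big(\E\,F(\theta+\theta')\big)^2&\le\E\big[F(\theta+\theta')F(\theta-\theta')\big],\label{e.dup}\\
c(\mathbf b)^2c(\mathbf b')^2&\le c(\mathbf b+\mathbf b')\,c(\mathbf b-\mathbf b').\label{e.RS}
\end{align}
\end{lemma}

\begin{proof}
Following \cite{Gin}, realize $(\theta,\theta')$ as $(\phi+\psi,\phi-\psi)$, where $(\phi,\psi)$ has density proportional to
\[
\exp\Big(2\sum_{i\sim j}J_{ij}\cos(\phi_i-\phi_j)\cos(\psi_i-\psi_j)\Big).
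\]
Expanding the exponential shows that this kernel is positive semidefinite. By Cauchy--Schwarz,
\[
\E[F_1(\phi)F_2(\psi)]^2\le\E[F_1(\phi)F_1(\psi)]\;\E[F_2(\phi)F_2(\psi)].
\]
For \eqref{e.dup}, take $F_1(\phi)=F(2\phi)$ and $F_2=1$. For \eqref{e.RS}, take $F_1(\phi)=\cos((\mathbf b+\mathbf b')\cdot\phi)$ and $F_2(\psi)=\cos((\mathbf b-\mathbf b')\cdot\psi)$.
\end{proof}

\subsection{Two consequences of the Ising embedding.}

\begin{lemma}\label{l.ising}
Let $c(u,v)=\langle\cos(\theta_u-\theta_v)\rangle$. Then
\[
c(u,v)\ge\tfrac14\langle\cos2(\theta_u-\theta_v)\rangle,\qquad c(u,v)\ge\tfrac12\,c(u,o)\,c(o,v).
\]
\end{lemma}

\begin{proof}
Write $e^{i\theta}=x+iy$. Given $|x|$ and $|y|$, the signs of $x$ and of $y$ are independent ferromagnetic Ising models \cite{Wol}. In particular, the conditional mean of $x_ux_v$ is nonnegative. By rotation invariance,
\[
\langle\cos2(\theta_u-\theta_v)\rangle=8\langle x_ux_vy_uy_v\rangle\le8\langle x_ux_v\rangle=4c(u,v).
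\]
Likewise $\langle x_ux_v\rangle\ge\langle x_ux_o^2x_v\rangle$, and this is at least $\langle x_ux_o\rangle\langle x_ox_v\rangle$ by Ginibre's inequality.
\end{proof}

\end{document}
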